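\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\ }
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the non-existence of extended perfect codes in Hamming and Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a Hamming graph $H(N,q)$, or a Doob graph of diameter $N$ (with $q=4$), contains an extended $1$-perfect code, then $N$ is even and $N+q-2$ divides $q^{N-1}$. Together with a parity argument for diameter $6$, this gives a short self-contained proof of Bespalov's description of the parameters of such codes in $H(n,3)$, $H(n,4)$ and $D(m,n)$. Vorob'ev's extension to all prime powers $q$ follows as well.
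\end{abstract}

\section{Introduction}

A set of vertices of a graph is a $1$-perfect code if the balls of radius $1$ around its elements partition the vertex set. An extended $1$-perfect code is a code with distance $4$ that becomes $1$-perfect when a coordinate is deleted. We consider these codes in the Hamming graphs $H(n,q)$ and in the Doob graphs $D(m,n)$, which share their intersection arrays with $H(2m+n,4)$.

There are infinitely many lengths of $1$-perfect codes over every finite field \cite{MWS}, and infinitely many Doob graphs contain such codes \cite{Kro20}. Extended codes are much rarer. The classical ones lie in $H(2^r,2)$ and $H(2^r+2,2^r)$ \cite{MWS}. Bespalov \cite{Bes} determined all graphs $H(n,3)$, $H(n,4)$ and $D(m,n)$ that contain an extended $1$-perfect code, and he excluded odd $n$ in $H(n,q)$ for all $q$. He first proves that such a code is completely regular, and then applies an integrality condition for perfect colorings obtained from character sums. The graph $H(5,3)$ and the graphs of diameter $22$ pass this test and are excluded by separate counts. For diameter $6$ he refers to the classification of MDS codes by Bespalov and Krotov \cite{BK}.

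Vorob'ev \cite{Vor} later settled $H(n,q)$ for every prime power $q$. Starting from complete regularity, he diagonalizes the quotient matrix and passes to the distance-$n$ graph by means of a Krawtchouk polynomial. This shows that $x=(n+q-2)/q$ divides $(q-2)((q-1)^x-(-1)^x)$, a condition that he analyses using multiplicative orders modulo the least odd prime divisor of $x$. Doob graphs are not treated there.

In this paper, we replace these arguments by the condition that $N+q-2$ divides $q^{N-1}$, where $N$ is the diameter. Its proof is the same for Hamming and Doob graphs, and it uses no complete regularity, characters or Krawtchouk polynomials. For $q=3$ it leaves only $N=2$, and for $q=4$ only $N=2$ and $N=6$. We also treat diameter $6$ directly, so that no classification is needed.

The use of integrality comes from \cite{Bes}. If $f$ is the characteristic function of the code and $E$ is the projection onto an eigenspace, the quantity examined there is $(Ef,f)$. We instead evaluate $Ef$ at a vertex at distance $2$ from the code, where it turns out to be the reciprocal of an integer. The three values of our function $h$ form an eigenvector of the quotient matrix, written out in \cite{Vor}. We verify the eigenvalue equation by a positivity argument in the manner of Delsarte \cite{Del}, and the final count showing that $N$ is even is that of \cite{Bes}.

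Section~\ref{s:prelim} contains the definitions and two standard lemmas. The divisibility condition is proved in Section~\ref{s:nec}, and diameter $6$ is considered in Section~\ref{s:six}. In Section~\ref{s:final} we deduce Bespalov's theorem (Theorem~\ref{t:main}).

\section{Preliminaries}\label{s:prelim}

The \emph{Shrikhande graph} $Sh$ is the Cayley graph of $\mathbb Z_4^2$ with connecting set $\{\pm10,\pm01,\pm11\}$. The \emph{Hamming graph} is the Cartesian power $H(n,q)=K_q^n$. We put $D(m,n)=Sh^m\times K_4^n$; this is a \emph{Doob graph} if $m>0$, and it is $H(n,4)$ if $m=0$. Both $Sh$ and $H(2,4)$ are strongly regular with parameters $(16,6,2,2)$. The two common neighbours of the ends of an edge are adjacent in $H(2,4)$ and non-adjacent in $Sh$.

Throughout, $G$ is either $H(n,q)$, with $N=n$, or $D(m,n)$, with $N=2m+n$ and $q=4$. We assume $N\ge2$. The graph $G$ has $q^N$ vertices and degree $N(q-1)$. Two adjacent vertices have $q-2$ common neighbours, and two vertices at distance $2$ have two.

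A code $C$ in $G$ is \emph{extended $1$-perfect} if it has distance $4$ and deleting some $K_q$-coordinate turns it into a $1$-perfect code. The graph $D(m,0)$ has no such coordinate. There, following \cite{Bes}, one requires distance $4$, $2m=(4^l+2)/3$ and $|C|=4^{2m-l-1}$ for some $l$. For $N=2$, a single vertex counts as a \emph{trivial} extended $1$-perfect code. In every case, distinct codewords are at distance at least $4$, and
\begin{equation}\label{e:size}
q\,\beta\,|C|=q^N,\qquad\text{where }\beta=(N-1)(q-1)+1.
\end{equation}
Indeed, $\beta$ is the size of a ball of radius $1$ after a coordinate is deleted, and for $D(m,0)$ we have $\beta=4^l$. Conversely, if $G$ has a $K_q$-coordinate, then a code with distance $4$ satisfying \eqref{e:size} is extended $1$-perfect, since the punctured code meets the sphere-packing bound.

Let $A$ be the adjacency matrix of $G$. It acts on real functions on the vertices, with the inner product $(f,g)=\sum_x f(x)g(x)$. We write $\one$ for the constant function $1$, $J$ for the all-one matrix, and $E_\theta$ for the orthogonal projection onto the eigenspace of $A$ with eigenvalue $\theta$.

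\begin{lemma}\label{l:proj}
The least eigenvalue of $G$ is $-N$, and every $q^NE_\theta$ is an integer matrix.
\end{lemma}
\begin{proof}
The eigenvalues of $K_q$ are $q-1$ and $-1$, with projections $J/q$ and $(qI-J)/q$. The adjacency matrix $B$ of $Sh$ satisfies $B^2=4I+2J$, so its eigenvalues are $6$, $2$, $-2$, with projections
\[
J/16,\qquad (8I+4B-2J)/16,\qquad (8I-4B+J)/16 .
\]
The eigenvalues of a Cartesian product are the sums of eigenvalues of the factors, and its projections are sums of Kronecker products of their projections.
\end{proof}

The next lemma is needed only for diameter $6$; it also appears in \cite{BK}. A \emph{coclique} is a set of pairwise non-adjacent vertices.

\begin{lemma}\label{l:coc}
In $Sh$ and in $H(2,4)$, a coclique has at most $4$ vertices, and every vertex outside a $4$-coclique has exactly two neighbours in it.
\end{lemma}
\begin{proof}
Take a coclique of size $s$, and let $e_v$ be the number of neighbours that an outside vertex $v$ has in it. From $\sum e_v=6s$ and $\sum e_v(e_v-1)=2s(s-1)$ we get $\sum(e_v-2)^2=2(s-4)(s-8)$. This is zero for $s=4$ and negative for $s=5$.
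\end{proof}

\section{A necessary condition for the existence of extended perfect codes}\label{s:nec}

\begin{theorem}\label{t:div}
If $G$ contains an extended $1$-perfect code, then $N+q-2$ divides $q^{N-1}$ and $N$ is even.
\end{theorem}
\begin{proof}
Let $f$ be the characteristic function of the code $C$, and let $R$ be the set of vertices at distance at least $2$ from $C$. Every vertex at distance $2$ from a codeword lies in $R$, so $R$ is nonempty. Put
\[
T=A+NI,\qquad h=\one+q(q-2)f-qAf .
\]
Then $h$ equals $(q-1)^2$ on $C$, $1-q$ on the neighbours of codewords, and $1$ on $R$. By \eqref{e:size}, we have $(h,\one)=q^N-q\beta|C|=0$.

We claim that $Th=0$. At a codeword, $Th$ equals
\[
N(q-1)^2+N(q-1)(1-q)=0.
\]
A vertex adjacent to a codeword $c$ has as neighbours $c$ itself, $q-2$ neighbours of $c$, and $(N-1)(q-1)$ vertices at distance $2$ from $c$. At such a vertex, $Th$ equals
\[
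N(1-q)+(q-1)^2+(q-2)(1-q)+(N-1)(q-1)=0 .
\]
So $Th$ vanishes outside $R$, while $h=1$ on $R$. Hence
\[
(Th,h)=(Th,\one)=(h,T\one)=qN(h,\one)=0 .
\]
By Lemma~\ref{l:proj}, $T$ is positive semidefinite, and the claim follows.

Now apply $E=E_{-N}$ to the definition of $h$. Since $Eh=h$, $E\one=0$ and $EA=-NE$, we obtain
\[
h=q(N+q-2)\,Ef .
\]
Take $x\in R$. Then $h(x)=1$, so $q^N(Ef)(x)=q^{N-1}/(N+q-2)$. This number is an integer by Lemma~\ref{l:proj}.

Finally, let $t$ be the number of codewords at distance $2$ from $x$. As $f(x)=(Af)(x)=0$ and $(A^2f)(x)=2t$, the equation $(Th)(x)=0$ reads $qN-2qt=0$. Thus $N=2t$.
\end{proof}

\begin{remark}
Although we do not need it, the condition for perfect colorings in \cite[Theorem~1]{Bes} also follows from Lemma~\ref{l:proj}, and for all $q$. Let the columns $f_i$ of a matrix $F$ be the characteristic functions of the colors, so that $AF=FS$ for the quotient matrix $S$. Let $\lambda_0>\dots>\lambda_l$ be the eigenvalues of $S$. The characteristic polynomial of $S$, evaluated at $A$, annihilates $F$, and so $f_i=\sum_j E_{\lambda_j}f_i$. With $k=(f_i,f_i)$, the numbers $a_j=(E_{\lambda_j}f_i,f_i)\ge0$ therefore satisfy $a_0=k^2/q^N$ and
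\[
\sum_{j=0}^{l}\lambda_j^t a_j=(A^tf_i,f_i)=k\,(S^t)_{ii},\qquad t=0,\dots,l-1 .
\]
This is the Vandermonde system of \cite{Bes} for $a_1,\dots,a_l$, and each $q^Na_j$ is an integer by Lemma~\ref{l:proj}.
\end{remark}

\section{Extended perfect codes in graphs of diameter 6}\label{s:six}

For $q=4$ and $N=6$, equation \eqref{e:size} gives $|C|=64$. The two propositions of this section are known from \cite{BK}, where partitions of the factors into cocliques are also used. We give direct proofs.

\begin{proposition}\label{p:odd}
If $2m+n=6$ and $D(m,n)$ contains an extended $1$-perfect code $C$, then $m$ is even.
\end{proposition}
\begin{proof}
Write $D(m,n)=F_1\times F_2\times F_3$, where $m$ factors are $Sh$ and the others are $H(2,4)$. Call two vertices of different factors \emph{linked} if they occur in a common codeword. Codewords that agree in one coordinate are at distance $2$ in each of the other two. By Lemma~\ref{l:coc}, a vertex of a factor thus occurs in at most four codewords, and hence in exactly four, because $|C|=16\cdot4$. The vertices linked to it form a $4$-coclique in each of the other factors. The claims below are symmetric in the three factors.

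\smallskip
(a) \emph{Any two codewords are adjacent in an even number of coordinates.}
Suppose that codewords $x$ and $y$ are adjacent in the first coordinate. In a factor, the distances from a vertex to the vertices of a $4$-coclique are $0,2,2,2$ or $1,1,2,2$, with sum $6$. So the distances from $x$ to the four codewords with first coordinate $y_1$ sum to $4+6+6=16$, and each of them must be $4$. The coordinate distances between $x$ and $y$ are therefore $1,1,2$ in some order.

\smallskip
(b) \emph{Each factor can be partitioned into four $4$-cocliques, colored $1,2,3,4$, so that vertices of different factors are linked exactly when they have the same color.}
Let $b\in F_2$ be linked to $a\in F_1$ and to $c\in F_3$. If $a$ is not linked to $c$, then Lemma~\ref{l:coc} gives a codeword $(a,b',c')$ with $c'$ adjacent to $c$. Compare it with a codeword $(a',b,c)$. The vertices $a,a'$ are both linked to $b$, so they are not adjacent. Likewise $b,b'$ are both linked to $a$ and are not adjacent. This contradicts (a).

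Hence two linked vertices are linked to the same four vertices of the third factor. The three pairs of coordinates of a codeword thus determine three $4$-cocliques, one in each factor, and every vertex of one of them is linked to all vertices of the other two. So the components of the graph of links are four copies of $K_{4,4,4}$, and we take them as the colors.

\smallskip
(c) \emph{If $a\ne a'$ in $F_1$ have the same color, then the set $\Delta$ of vertices adjacent to exactly one of them is the union of two of the other color classes.}
Choose $c\in F_3$ of that color, and codewords $(a,b,c)$ and $(a',b',c)$. By (a), for every codeword $(u,v,w)$ we have $u\in\Delta$ if and only if $v$ is adjacent to exactly one of $b,b'$. For fixed $v$, the vertex $u$ runs over a whole color class, so $\Delta$ is a union of color classes. It remains to note that $|\Delta|=2(6-2)=8$ and $a\notin\Delta$.

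\smallskip
Call a set of four vertices of a factor a \emph{transversal} if it has all four colors. By (c), replacing a vertex of a transversal by another of the same color changes exactly two adjacencies. So the parity of the number of edges in a transversal depends only on the factor.

To find this parity, take an edge $uv$ and the two common neighbours $a,a'$ of its ends. If $a$ and $a'$ had the same color, then $u$ and $v$ would avoid both that color class and $\Delta$. They would then lie in the one remaining class, which is a coclique. Hence $\{u,v,a,a'\}$ is a transversal. It has $5$ edges in $Sh$ and $6$ in $H(2,4)$.

Now take four codewords of different colors. Their coordinates form three transversals, whose total number of edges is congruent to $m$ modulo $2$. By (a), this number is even.
\end{proof}

\begin{proposition}\label{p:exist}
The graphs $D(0,6)$ and $D(2,2)$ contain extended $1$-perfect codes.
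\end{proposition}
\begin{proof}
In $D(0,6)=H(6,4)$ take the hexacode, the linear $[6,3,4]$ code over $\mathbb F_4$ \cite[Ch.~11, \S5]{MWS}.

For $D(2,2)$, as in \cite{Kro16}, identify $\mathbb Z_4^2$ with the ring $\mathbb Z_4[\omega]$, where $\omega^2+\omega+1=0$. The connecting set of $Sh$ becomes $\{\pm1,\pm\omega,\pm\omega^2\}$. Let $s\mapsto\bar s$ be the reduction modulo $2$ onto $\mathbb F_4$, which we take as the vertex set of $K_4$, and let $\alpha=\bar\omega$. For $w\in\mathbb F_4$, the element $2w\in\mathbb Z_4[\omega]$ is well defined. The set
\[
C=\{(s,\ s+2w;\ w+\alpha\bar s,\ w+\alpha^2\bar s):\ s\in\mathbb Z_4[\omega],\ w\in\mathbb F_4\}
\]
is an additive group of order $64$. It suffices to show that its minimum nonzero weight (distance from $0$) is $4$.

If $\bar s=0$, then each of $s$, $s+2w$ and the pair $(w,w)$ has weight $0$ or $2$, and in a nonzero word at least two of them are nonzero. Let $\bar s\ne0$. Of the four elements with residue $\bar s$, two have weight $1$ and differ by $2\bar s$, and the other two have weight $2$. If $w\in\{0,\bar s\}$, then all four coordinates of the word are nonzero. Otherwise $s$ and $s+2w$ have weights $1$ and $2$ in some order, and exactly one of the last two coordinates is nonzero, so the weight is $4$.
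\end{proof}

\section{The non-existence of extended perfect codes}\label{s:final}

For Hamming graphs, the following statement is due to Vorob'ev \cite{Vor}.

\begin{proposition}\label{p:pp}
Let $q>2$ be a power of a prime $p$. If $G$ contains an extended $1$-perfect code, then either $N=2$, or $p=2$ and $N=q+2$.
\end{proposition}
\begin{proof}
By Theorem~\ref{t:div} and \eqref{e:size}, both $\sigma=N+q-2$ and $\beta$ are powers of $p$. Since $\beta-\sigma=(N-2)(q-2)\ge0$, the number $\sigma$ divides $\beta$. Hence it divides $(q-1)\sigma-\beta=q(q-2)$. The largest power of $p$ dividing $q(q-2)$ is $q$ for odd $p$ and $2q$ for $p=2$. As $\sigma\ge q$, either $\sigma=q$, or $p=2$ and $\sigma=2q$.
\end{proof}

\begin{theorem}[Bespalov \cite{Bes}]\label{t:main}
\leavevmode
\begin{enumerate}
\item The graph $H(n,3)$ contains an extended $1$-perfect code exactly when $n=2$.
\item The graph $D(m,n)$, $m\ge0$, contains an extended $1$-perfect code exactly when $(m,n)$ is one of $(0,2)$, $(1,0)$, $(0,6)$, $(2,2)$.
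\item If $n$ is odd, then $H(n,q)$ contains no extended $1$-perfect code, whatever $q$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{p:pp} gives $N=2$ for $q=3$, and $N\in\{2,6\}$ for $q=4$. The graphs with $N=2$ contain the trivial codes. For $N=6$, Proposition~\ref{p:odd} excludes $D(1,4)$ and $D(3,0)$, and Proposition~\ref{p:exist} provides codes in $D(0,6)$ and $D(2,2)$. The third assertion is part of Theorem~\ref{t:div}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{MWS}
F.~J. MacWilliams and N.~J.~A. Sloane.
\newblock {\em The Theory of Error-Correcting Codes}.
\newblock North-Holland, Amsterdam, 1977.

\bibitem{Kro20}
D.~S. Krotov.
\newblock The existence of perfect codes in Doob graphs.
\newblock {\em IEEE Trans. Inf. Theory}, 66(3):1423--1427, 2020.

\bibitem{Bes}
E.~Bespalov.
\newblock On the non-existence of extended perfect codes and some perfect colorings.
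\newblock arXiv:2008.13260, 2020.
\newblock See also: On the non-existence of extended 1-perfect codes and MDS codes. {\em J. Comb. Theory, Ser. A}, 189:105607, 2022.

\bibitem{BK}
E.~Bespalov and D.~Krotov.
\newblock MDS codes in Doob graphs.
\newblock {\em Probl. Inf. Transm.}, 53:136--154, 2017. arXiv:1512.03361.

\bibitem{Vor}
K.~Vorob'ev.
\newblock On extended perfect codes.
\newblock arXiv:2403.10992, 2024.

\bibitem{Del}
P.~Delsarte.
\newblock {\em An Algebraic Approach to the Association Schemes of Coding Theory}.
\newblock Philips Res. Rep. Suppl. 10, 1973.

\bibitem{Kro16}
D.~S. Krotov.
\newblock Perfect codes in Doob graphs.
\newblock {\em Des. Codes Cryptogr.}, 80(1):91--102, 2016.

\end{thebibliography}

\end{document}
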